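\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\intd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Splitting of confined magnetic skyrmions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
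We study magnetizations of arbitrary degree $d\ge1$ that minimize the sum of the exchange energy and the interfacial Dzyaloshinskii--Moriya interaction (DMI) under Dirichlet boundary conditions, as the DMI strength $\kappa$ tends to zero. On every bounded Lipschitz domain, we prove that the minimizers consist of exactly $d$ Belavin--Polyakov profiles of degree one. These stay away from the boundary, and their radii are negligible compared to their mutual distances, even when their centers have a common limit. The limiting configuration is an optimal $d$-node quadrature formula for holomorphic functions. When the optimal nodes are simple, we also compute the next term of the energy, which is of order $\kappa^4|\log\kappa|$. In the unit disk we expand the energy up to $o(\kappa^4)$ and show that, for every $d\geq 2$, the minimizers consist of $d$ equal N\'eel skyrmions at the vertices of an asymptotically regular polygon of size $\kappa^{1/d}$.
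\end{abstract}

\tableofcontents

\section{Introduction}

In a ferromagnetic film without inversion symmetry, the Dzyaloshinskii--Moriya interaction (DMI) can stabilize localized magnetization patterns of non-zero topological degree. These magnetic skyrmions were predicted in \cite{BY} and are now studied as carriers of information \cite{FRC}. A device would hold several of them in a finite sample, so one would like to know how a confined film arranges a prescribed total degree.

The mathematical theory is well developed in degree one. In the plane, minimizers were constructed in \cite{Mel,DM,BMS}, and their uniqueness and symmetry were recently proved in \cite{Duan,DMSS}. On bounded domains, Monteil, Muratov, Simon and Slastikov \cite{MMSS} pinned the magnetization at the edge and computed the $\Gamma$-limit of the energy at order $\kappa^2$, where $\kappa$ is the DMI strength. Their main theorem shows that a degree one minimizer approaches a Belavin--Polyakov profile, i.e., a harmonic map of degree one, whose center and radius minimize a renormalized energy. They left higher degrees open. Their proof relies on the rigidity estimate of \cite{BMS}, which fails in higher degree \cite{DSW}; its sharp replacement contains a logarithmic loss \cite{Rup}.

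Much less is known for degree $d\ge2$. Muratov, Simon and Slastikov \cite{MSS} proved existence of minimizers on domains of area at least $Cd/\kappa^2$, a condition that excludes the limit $\kappa\to0$ on a fixed domain. They also showed that for large anisotropy the energy concentrates at points with integer multiplicities, and asked whether minimizers consist of several skyrmions of degree one or contain objects of higher degree. A leading order $\Gamma$-limit for diverging potential terms was obtained in \cite{BCK}, and a model in the plane with a special potential was analyzed in all degrees in \cite{IMRS}.

In this paper, we extend the main theorem of \cite{MMSS} to all positive degrees and answer the question of \cite{MSS} for the minimal model in the limit $\kappa\to0$: objects of higher degree never occur, whatever the domain. We then carry the expansion of the energy beyond the order $\kappa^2$. This sharpens \cite{MMSS} already for $d=1$, and for $d\ge2$ it is needed to locate the skyrmions in a domain as simple as a disk.

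\subsection{Informal discussion of the results}

In a stereographic coordinate, $d$ small skyrmions are described by a function $\frac\kappa4\sum_jc_j/(z-a_j)$. At order $\kappa^2$, the energy turns out to measure the error of the formula
\[
\int_\Omega g\intd x\approx\pi\sum_jc_jg(a_j)
\]
for holomorphic functions $g$ on the domain $\Omega$. This does not yet decide what minimizers look like, for two reasons. First, optimal nodes may coincide, which could signal a skyrmion of higher degree. Second, the formula may be exact with fewer than $d$ nodes. This happens in the quadrature domains of Aharonov and Shapiro \cite{AS}, and in particular in disks by the mean value property. The remaining skyrmions are then invisible in the limit, and might collapse or drift to the boundary. Our main task is to exclude these scenarios.

We start by completing the square in the manner of Bogomolny, as in \cite{Mel,DM,BRS}. Up to constants, the energy becomes the sum of a square and a non-negative potential. We then write the magnetization exactly as a rational map followed by a position-dependent M\"obius transformation. This takes the place of the rigidity estimate. The construction adapts the holomorphic frames used for harmonic maps \cite{Hel,Sha} and for solutions of the Bogomolny equation \cite{Sch}. Its useful feature here is that the rational map can be changed without increasing the square at any point. As spreading out a cluster of poles lowers the potential, clusters of degree at least two are ruled out at every scale.

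In a disk, the potential thus pushes the skyrmions apart, while the quadrature error pulls them to the center. A regular $d$-gon of radius $s$ has a quadrature error of order $s^d$ only, and the two effects balance at $s\sim\kappa^{1/d}$.

We do not include anisotropy, and we do not address uniqueness. We also leave open the size of the term following $\kappa^2$ when an optimal formula has a multiple node and is not exact.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the precise statements. The representation by rational maps and the $\Gamma$-limit are established in section \ref{sec:gamma}. In section \ref{sec:min} we prove that minimizers split. Section \ref{sec:next} treats the higher order terms, first in general domains, then in quadrature domains and finally in disks.

\section{Main results}\label{sec:main}

\subsection{Definition of the energy}

Let $\Omega\subset\mathbb R^2=\C$ be a bounded Lipschitz domain. For $m=(m',m_3)\in H^1(\Omega;\Sphere^2)$ and $\kappa>0$, the energy and the degree are
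\[
\cE_\kappa(m)=\int_\Omega\left(|\nabla m|^2-2\kappa\,m'\cdot\nabla m_3\right)\intd x,\qquad
\cN(m)=\frac1{4\pi}\int_\Omega m\cdot(\partial_1m\times\partial_2m)\intd x.
\]
We fix an integer $d\ge1$ and set
\[
\cA_k=\{m\in H^1(\Omega;\Sphere^2):m=-e_3\text{ on }\partial\Omega,\ \cN(m)=k\},\qquad \cA_{\le d}=\bigcup_{k\le d}\cA_k.
\]
Such maps are always extended by $-e_3$. We identify $\hat\C=\C\cup\{\infty\}$ with $\Sphere^2$ through
\[
\Psi(u)=\frac{(-2\bar u,\,|u|^2-1)}{1+|u|^2},\qquad\Psi(\infty)=e_3.
\]
Then $\Psi(\rho e^{i\vartheta}/(z-a))$ is a Belavin--Polyakov profile with center $a$ and radius $\rho$. It is the N\'eel profile of \cite{MMSS} when $\vartheta=0$. We write $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$.

\subsection{Statement of the results}

Let $\cR_d$ be the set of rational functions of degree at most $d$ that vanish at infinity and have all their poles in $\Omega$. Let $A^2$ be the Bergman space of holomorphic functions in $L^2(\Omega)$, with reproducing kernels $K_a$.

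\begin{definition}
For $f\in\cR_d$ and $g\in A^2$, let $\cL_f(g)=\pi\sum_{a\in\Omega}\operatorname{Res}_a(fg)$, and let
\[
E(f)=\sup_{g\in A^2,\ \|g\|_{L^2(\Omega)}\le1}\left|\int_\Omega g\intd x-\cL_f(g)\right|^2,\qquad E_d=\inf_{\cR_d}E.
\]
We call $f\in\cR_d$ optimal if $E(f)=E_d$.

Let $\cU_d$ be the set of functions $U$ that vanish outside $\Omega$ and satisfy $U-f\in H^1_{\rm loc}(\C)$ for some $f\in\cR_d$, called the principal part of $U$. With $\db U:=\db(U-f)\in L^2(\Omega)$, let
\[
\cE_0(U)=\int_\Omega\left(|\db U+1|^2-1\right)\intd x.
\]
Given $\kappa_n\to0$, we write $m_n\to U$ if $4\kappa_n^{-1}\Psi^{-1}(m_n)\to U$ in measure.
\end{definition}

Minimizing $E$ amounts to approximating the constant function by $d$ Bergman kernels; see \cite{QQD} for problems of this type in the disk. We begin with the $\Gamma$-limit.

\begin{theorem}\label{thm:gamma}
Let $\kappa_n\to0$ and $F_n(m)=\kappa_n^{-2}(\cE_{\kappa_n}(m)-8\pi\cN(m))$.
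\begin{enumerate}[(i)]
\item If $m_n\in\cA_{\le d}$ and $\sup_nF_n(m_n)<\infty$, then $m_n\to U\in\cU_d$ along a subsequence.
\item If $m_n\in\cA_{\le d}$ and $m_n\to U\in\cU_d$, then $\liminf F_n(m_n)\ge\cE_0(U)$.
\item For every $U\in\cU_d$ there are $m_n\in\cA_d$ with $m_n\to U$ and $\limsup F_n(m_n)\le\cE_0(U)$.
\end{enumerate}
The minimum of $\cE_0$ among functions with principal part $f$ is $E(f)-|\Omega|$.
\end{theorem}

\begin{remark}\label{rem:one}
For $f=4r_0e^{i\vartheta}/(z-a)$ one has $E(f)-|\Omega|=r_0^2T(a)-8\pi r_0\cos\vartheta$ with $T(a)=16\pi^2K_a(a)$. This is the renormalized energy of \cite{MMSS}. Unlike the convergence used there, ours records the tail of the magnetization and not its core, and it needs no restriction to negative energies.
\end{remark}

Our main result describes the cores of the minimizers, without any further assumption on $\Omega$ or $d$.

\begin{theorem}\label{thm:min}
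For all sufficiently small $\kappa>0$ the minimum of $\cE_\kappa$ over $\cA_d$ is attained, and
\begin{equation}\label{eq:rem}
\Delta_d(\kappa):=\min_{\cA_d}\cE_\kappa-8\pi d+(|\Omega|-E_d)\kappa^2=o(\kappa^2).
\end{equation}
Let $\kappa_n\to0$ and let $m_n$ be corresponding minimizers. Along a subsequence, there are functions $f_n=\sum_{j=1}^dc_{j,n}/(z-a_{j,n})$, with distinct poles and $\rho_{j,n}:=\kappa_n|c_{j,n}|/4>0$, such that:
\begin{enumerate}[(i)]
\item The centers $a_{j,n}$ converge to points of $\Omega$. Away from these points, $f_n$ converges locally uniformly to an optimal $f\in\cR_d$.
\item We have $\int_{\C}|\nabla(m_n-\Psi(\kappa_nf_n/4))|^2\intd x\le C\kappa_n^2$.
\item For all $j$ and all $i\ne j$ we have
\[
\rho_{j,n}\to0,\qquad\frac{\rho_{j,n}}{|a_{i,n}-a_{j,n}|}\to0,
\]
and $m_n(a_{j,n}+\rho_{j,n}y)\to\Psi(e^{i\vartheta_j}/y)$ locally uniformly and in $H^1_{\rm loc}(\C)$, where $e^{i\vartheta_j}=\lim c_{j,n}/|c_{j,n}|$.
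\end{enumerate}
\end{theorem}

The $d$ profiles in (iii) carry the energy $8\pi$ each, so together they exhaust the limiting energy. We next identify the remainder in \eqref{eq:rem}.

\begin{theorem}\label{thm:next}
Suppose that every optimal $f\in\cR_d$ has only simple poles. Let
\[
\Lambda_d=\inf\sum_j\frac{2d_j-1}{d_j^2}\,|c_j|^2,
\]
where the infimum is over optimal $f=\sum_jc_j/(z-z_j)$, with distinct $z_j$ and $c_j\neq0$, and over integers $d_j\ge1$ with sum $d$. Then
\[
\Delta_d(\kappa)=\left(\tfrac\pi4\Lambda_d+o(1)\right)\kappa^4|\log\kappa|,
\]
and the limit $f$ in Theorem \ref{thm:min} attains $\Lambda_d$.
\end{theorem}

For $d=1$ the hypothesis always holds. With $T_0=\min_\Omega T$, every domain therefore satisfies
\[
\min_{\cA_1}\cE_\kappa=8\pi-\frac{16\pi^2}{T_0}\kappa^2+\left(\frac{64\pi^3}{T_0^2}+o(1)\right)\kappa^4|\log\kappa|.
\]

\subsection{Explicit minimizers for specific domains}

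\subsubsection{Quadrature domains}

If $E_d=0$, then $\Omega$ is called a quadrature domain of order at most $d$. The optimal $f$ is then unique, see Lemma \ref{lem:dual}, and the skyrmions are arranged by the higher order terms.

\begin{theorem}\label{thm:quad}
Let $E_d=0$, and let the optimal $f$ have poles $z_j$ of orders $\nu_j$ with residues $c_j$.
\begin{enumerate}[(i)]
\item If all $\nu_j=1$, then $\Delta_d(\kappa)=\frac\pi4\Lambda_d\kappa^4|\log\kappa|+O(\kappa^4)$. Along a further subsequence in Theorem \ref{thm:min}, exactly $d_j$ centers converge to $z_j$, where $(d_j)$ attains $\Lambda_d$. For these centers $c_{i,n}\to c_j/d_j$, and the points $(\kappa_n/4)^{-1/d_j}(a_{i,n}-z_j)$ converge to the roots of $y^{d_j}-\xi_j$ for some $\xi_j\in\C$. If $d_j\ge2$, then $\xi_j\ne0$.
\item In general, for small $\kappa$ the remainder $\Delta_d(\kappa)$ lies between two positive multiples of $\kappa^2(\kappa^2|\log\kappa|)^\theta$, where
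\[
\theta=\max\Big\{\min_j\frac{d_j}{d_j+\nu_j-1}:\ d_j\in\mathbb N,\ d_j\ge\nu_j,\ \sum_jd_j=d\Big\}.
\]
\end{enumerate}
\end{theorem}

For example, on the image of the unit disk under $\zeta+b\zeta^2$ with $0<b<\frac12$ one has $\int_\Omega g\intd x=\pi(1+2b^2)g(0)+\pi bg'(0)$. Hence $\theta=d/(d+1)$ for $d\ge2$, and the hypothesis of Theorem \ref{thm:next} cannot be dropped.

\subsubsection{Disks}

By scaling, a disk of radius $\ell$ reduces to the unit disk with $\kappa\ell$ in place of $\kappa$.

\begin{theorem}\label{thm:disk}
Let $\Omega=B_1(0)$. Then
\[
\min_{\cA_d}\cE_\kappa=8\pi d-\pi\kappa^2+\frac{\pi\kappa^4}{16}\left(\frac{4(2d-1)}{d^2}\log\frac4\kappa+C_d\right)+o(\kappa^4),
\]
where $C_1=-4$ and $C_d=\frac{2(d-1)}{d^2}\big(1+\log\frac{d^2(d+1)}{2(d-1)}\big)-\frac1d-3$ for $d\ge2$. In Theorem \ref{thm:min} all profiles are of N\'eel type, with $\rho_{j,n}/\kappa_n\to1/(4d)$. For $d\ge2$, after a rotation and relabeling,
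\[
a_{j,n}=\left(\frac{(d-1)\kappa_n^2}{8d^2(d+1)}\right)^{\frac1{2d}}\left(e^{2\pi ij/d}+o(1)\right),\qquad j=1,\dots,d.
\]
\end{theorem}

\subsection*{Notation and presentation}

We set $\eps=\kappa/4\le1$ and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Constants $C$ may depend on $\Omega$, $d$, the sequence under consideration and fixed cutoffs, but not on $n$. We often omit the index $n$ and do not relabel subsequences. Degrees are computed by counting preimages of $e_3$. Regions in which $\Psi^{-1}(m)$ is an $H^1$ function do not contribute, as one sees by smoothing it there. Within each subsection, the statements come first and the proofs last.

\section{The $\Gamma$-limit}\label{sec:gamma}

\subsection{Preliminaries}

For $m\in\cA_{\le d}$ let $u=\Psi^{-1}(m)$ and
\[
N=\frac1{1+|u|^2},\qquad V(u)=1-N^2,\qquad R=N\left(\eps^{-1}\db u+1_\Omega\right),\qquad J(m)=\|R\|^2+\int_\Omega V(u)\intd x.
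\]
Derivatives of $u$ are defined by the chain rule on $\{m\ne e_3\}$. On $\{m=e_3\}$, where $\nabla m=0$ a.e., we let $R$ and all products containing $R$ be zero. The first lemma reduces the problem to the study of $J$.

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{eq:id}
\int_\Omega|\nabla m|^2\intd x=8\pi\cN(m)+\kappa^2\|R-N\|^2,\qquad \cE_\kappa(m)=8\pi\cN(m)+\kappa^2(J(m)-|\Omega|).
\end{equation}
\end{lemma}

Let $\cC h=h*\frac1{\pi z}$ be the Cauchy transform, so that $\db\cC h=h$. It maps $L^s(\Omega)$ boundedly to $W^{1,s}_{\rm loc}(\C)$ for $1<s<\infty$, and $L^{12/7}(\Omega)$ to $L^{12}(\C)$. The function $\Theta=\cC1_\Omega$ is continuous and vanishes at infinity. Matrices act on $\hat\C$ by $G\cdot w=(G_{11}w+G_{12})/(G_{21}w+G_{22})$. We set
\begin{equation}\label{eq:M}
M_0=\eps RN\begin{pmatrix}\bar u&1\\-\bar u^2&-\bar u\end{pmatrix},\qquad S=\begin{pmatrix}1&\eps\Theta\\0&1\end{pmatrix},\qquad M=SM_0S^{-1}.
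\end{equation}
The matrix $M$ is trace-free and $|M|\le C\eps|R|$. We fix a disk $B\supset\overline\Omega$. The following representation is the basis of all our arguments.

\begin{lemma}\label{lem:rep}
If $\eps\|R\|$ is sufficiently small depending on $\Omega$, there are $G:\C\to SL_2(\C)$ and a rational function $f$ with $f(\infty)=0$ and $\deg f\le\cN(m)$ such that
\begin{equation}\label{eq:rep}
u=G\cdot(\eps f)-\eps\Theta,\qquad G=\id+\cC(MG),\qquad\|G-\id\|_{L^{12}(\C)}\le C\eps\|R\|,
\end{equation}
and $|f-\Theta|\le C\|R\|$ outside $B$. Moreover, let $w$ be a $\hat\C$-valued $H^1$ map on an open set where $G\in W^{1,3}_{\rm loc}$, and let $\tilde u=G\cdot w-\eps\Theta$. The associated quantities $\tilde N$ and $\tilde R$ satisfy
\begin{equation}\label{eq:chain}
\tilde R=\tilde N\left(RN(1+\bar u\tilde u)^2+\frac{\eps^{-1}\db w}{(G_{21}w+G_{22})^2}\right)
\end{equation}
a.e.\ where $w$ and $\tilde u$ are finite. In particular, $|\tilde R|\le|R|$ wherever $w$ is meromorphic.
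\end{lemma}

We will repeatedly use the following compactness property. Rational functions of bounded degree that vanish at infinity and are uniformly bounded outside a disk can be written as $p_n/q_n$, with $q_n$ monic, $\deg p_n<\deg q_n$, and bounded coefficients. Along a subsequence the coefficients converge, and so the functions converge locally uniformly away from the limits of their poles. This allows us to linearize \eqref{eq:rep}.

\begin{lemma}\label{lem:lin}
Let $\eps_n\to0$ and $m_n\in\cA_{\le d}$, and let $\eta_n>0$ be a bounded sequence with $\|R_n\|\le\eta_n$ and $R_n/\eta_n\rightharpoonup R_\infty$ in $L^2(\Omega)$. Let $f_n$ be given by Lemma \ref{lem:rep}, and let $U_n=u_n/\eps_n$. Then $(U_n+\Theta-f_n)/\eta_n\to\cC R_\infty$ locally in measure in $\C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:id}]
In the stereographic coordinate,
\begin{equation}\label{eq:omega}
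|\nabla m|^2=8N^2(|\partial u|^2+|\db u|^2),\qquad\omega:=m\cdot(\partial_1m\times\partial_2m)=4N^2(|\partial u|^2-|\db u|^2).
\end{equation}
Thus $|\nabla m|^2-2\omega=16N^2|\db u|^2$, which gives the first identity. From $m_1+im_2=-2N\bar u$ and $m_3=1-2N$ we get
\[
-2m'\cdot\nabla m_3=-16\Re(Nu\,\db N)=8\Re(N^2\db u)-8\Re\db(N^2u).
\]
The last term integrates to zero, because $N^2u=-\frac14(m_1-im_2)(1-m_3)\in H^1_0(\Omega)$. Hence $\cE_\kappa(m)-8\pi\cN(m)=\int_\Omega N^2(|4\db u+\kappa|^2-\kappa^2)\intd x$, which is the second identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
\textit{Step 1: Construction of $G$.} By H\"older's inequality, $H\mapsto\cC(MH)$ has norm at most $C\eps\|R\|$ on $L^{12}(\C)$. The Neumann series yields a solution of $G=\id+\cC(MG)$ with the bound in \eqref{eq:rep}, depending continuously on $M\in L^2(\Omega)$. Outside $B$ it is holomorphic, tends to $\id$ at infinity and satisfies $|G-\id|\le C\eps\|R\|$. If $M$ is bounded, then $G\in W^{1,12}_{\rm loc}$ and $\db\det G=\operatorname{tr}M\det G=0$, so $\det G=1$. By approximation, $\det G=1$ in general.

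\textit{Step 2: Proof of \eqref{eq:chain}.} Since $\db G=MG$, the function $y=G\cdot w$ satisfies
\[
\db y=M_{12}+(M_{11}-M_{22})y-M_{21}y^2+\frac{\db w}{(G_{21}w+G_{22})^2}.
\]
By \eqref{eq:M}, the quadratic polynomial in $y$ equals $\eps RN(1+\bar u(y-\eps\Theta))^2$. As $\db y=\db\tilde u+\eps1_\Omega$, this is \eqref{eq:chain}. The last claim of the lemma follows from $N\tilde N|1+\bar u\tilde u|^2\le1$.

\textit{Step 3: Construction of $f$.} Suppose first that $m$ is smooth and equals $-e_3$ near $\partial\Omega$. Then $w=G^{-1}\cdot(u+\eps\Theta)$ is a continuous map of $\hat\C$ to itself, of class $W^{1,12}_{\rm loc}$ in $\C$, with $w(\infty)=0$. Formula \eqref{eq:chain} with $\tilde u=u$ gives $\db w=0$ a.e.\ where $u$ and $w$ are finite. The Cauchy--Riemann equation also holds a.e.\ on the remaining set, in charts. Indeed, Sobolev maps have zero gradient a.e.\ on level sets, and $\db G=0$ a.e.\ on $\{u=\infty\}$. So $w$ is rational. Replacing $(M,\Theta)$ by $(tM,t\Theta)$, $0\le t\le1$, gives a homotopy from $u$ to $w$, whence $\deg w=\cN(m)$.

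A general $m$ is an $H^1$ limit of such maps $m^j$: push the support of $m+e_3$ into $\Omega$ along a vector field transversal to $\partial\Omega$, then mollify and project to the sphere as in \cite{SU}. We may assume that $\cN(m^j)=\cN(m)$ and that $m^j$ and $\nabla m^j$ converge a.e. Then $M^j\to M$ in $L^2$ by dominated convergence, so $G^j\to G$ and $w^j\to w$ a.e.\ along a subsequence. An a.e.\ limit of rational functions of degree $\cN(m)$ is rational of at most that degree, or identically infinite. Finally, outside $B$ we have
\[
f:=\frac w\eps=\frac{G_{22}\Theta-\eps^{-1}G_{12}}{G_{11}-\eps\Theta G_{21}},
\]
so Step 1 gives $f(\infty)=0$ and $|f-\Theta|\le C\|R\|$ there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We may assume that $f_n$ converges a.e. Then $u_n\to0$ in measure by \eqref{eq:rep}, and
\begin{equation}\label{eq:exp}
U_n+\Theta-f_n=\frac{\eps^{-1}G_{12}+(G_{11}-G_{22})f_n-\eps G_{21}f_n^2}{G_{22}+\eps G_{21}f_n}.
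\end{equation}
Locally in measure, the denominator tends to $1$ and the last two terms of the numerator are $o(\eta_n)$. Furthermore, $G_{12}=\cC M_{12}+O(\eps^2\eta_n^2)$ in $L^{12}$, and $M_{12}=\eps R_nN_n(1-\eps\Theta\bar u_n)^2$. The factor $N_n(1-\eps\Theta\bar u_n)^2$ is bounded and tends to $1$ in measure, so $M_{12}/(\eps\eta_n)\rightharpoonup R_\infty$. The claim follows since $\cC:L^2(\Omega)\to L^2_{\rm loc}(\C)$ is compact.
\end{proof}

\subsection{$\Gamma$-convergence}

For $f\in\cR_d$, let $U_f\in\cU_d$ be the function for which $U_f-f$ is harmonic in $\Omega$. By the maximum principle, $|U_f-f|\le\max_{\partial\Omega}|f|$ in $\Omega$. We first show that this is the optimal tail.

\begin{lemma}\label{lem:dual}
If $U\in\cU_d$ has principal part $f$, then
\begin{equation}\label{eq:dual}
\int_\Omega g\,\db U\intd x=-\cL_f(g)\quad\text{for all }g\in A^2,
\end{equation}
and $\|\db U+1\|^2\ge E(f)$, with equality for $U=U_f$. If $E(f)=0$, then $U_f=f-\Theta$, and in particular $f=\Theta$ outside $\Omega$.
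\end{lemma}

The next lemma says that one additional pole reduces any non-zero error.

\begin{lemma}\label{lem:insert}
Let $0\ne h\in L^2(\Omega)$ and let $\cP\subset\Omega$ be finite. There are $a\in\Omega\setminus\cP$ and $\varphi\in C_c^\infty(\Omega\setminus\cP)$, constant near $a$, such that $Y=\varphi/(z-a)\in\cU_1$ satisfies $\|h+\db Y\|<\|h\|$. Consequently, if $E_d>0$, every optimal $f$ has degree $d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near the poles of $f$. As $U-\chi f\in H^1_0(\Omega)$, we have $\int g\,\db U\intd x=\int gf\,\db\chi\intd x=-\cL_f(g)$ by the residue theorem. The inequality follows from Cauchy--Schwarz. It is an equality for $U_f$, since the conjugate of $\db U_f+1$ belongs to $A^2$. If $E(f)=0$, then $U_f-f+\Theta$ is entire and vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:insert}]
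Otherwise $\int\bar h\,\db Y\intd x=0$ for all such $Y$. These include all functions in $C_c^\infty(\Omega\setminus\cP)$, so $\bar h$ is holomorphic in $\Omega\setminus\cP$. The integral then equals $-\pi\varphi(a)\bar h(a)$, and $h=0$, a contradiction. For the last claim take $h=\db U_f+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
By Lemma \ref{lem:id}, $F_n=J-|\Omega|$. Let $J(m_n)$ be bounded. Along a subsequence, $R_n\rightharpoonup R_\infty$ and $f_n$ converges to a rational function $f$ of degree at most $d$ with $f(\infty)=0$. Lemma \ref{lem:lin} with constant $\eta_n$ gives $U_n\to U:=f-\Theta+\cC R_\infty$. Since $U=0$ outside $\Omega$, the function $f$ is locally square integrable on $\C\setminus\Omega$. Each point of this set is the vertex of a truncated cone contained in it, so $f$ has no poles there. Thus $U\in\cU_d$ and $\db U+1=R_\infty$ in $\Omega$. As $\liminf J(m_n)\ge\|R_\infty\|^2$, this proves (i) and (ii).

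For (iii), a diagonal argument reduces us to the case where $U-f$ is smooth and $U$ has compact support in $\Omega$. After adding small multiples of functions $Y$ as in Lemma \ref{lem:insert}, we may also assume $\deg f=d$. Then $m=\Psi(\eps U)\in\cA_d$, and
\begin{equation}\label{eq:trial}
J(\Psi(\eps U))\le\|\db U+1\|^2+\int_\Omega V(\eps U)\intd x.
\end{equation}
The last term tends to zero by dominated convergence. The final claim is Lemma \ref{lem:dual}.
\end{proof}

\section{Structure of minimizers}\label{sec:min}

\subsection{Interior estimates}

We minimize $J$ over $\cA_{\le d}$, and show only at the end that the minimizers have degree $d$. A Bochner type argument gives an estimate for $R$ that holds uniformly across the skyrmion cores, because the large curvature term has a favorable sign.

\begin{lemma}\label{lem:L4}
For small $\kappa$, the functional $J$ has a minimizer over $\cA_{\le d}$. Every minimizer is smooth in $\Omega$ and satisfies $J\le|\Omega|$ and $\|R\|_{L^4(\Omega')}\le C_{\Omega'}(\|R\|+\eps)$ for all $\Omega'\Subset\Omega$.
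\end{lemma}

From now on, $\kappa_n\to0$, the maps $m_n$ are such minimizers, $f_n$ is given by Lemma \ref{lem:rep}, and
\[
U_n=u_n/\eps,\qquad\eta_n=\|R_n\|+\eps.
\]
By Theorem \ref{thm:gamma} and its proof, $J(m_n)\to E_d$, and along a subsequence $f_n$ converges to an optimal $f\in\cR_d$. We may assume that $\deg f_n$ is constant, that the poles of $f_n$ converge, and that $R_n/\eta_n\rightharpoonup R_\infty$. Let $\cP$ be the set of those limits of poles that lie in $\Omega$, and let $d_0\le d$ be the number of poles converging to $\cP$, counted with multiplicity. The poles of $f$ lie in $\cP$, and $\deg f\le d_0$.

\begin{lemma}\label{lem:loc}
For smooth $\Omega'\Subset\Omega$ we have $\|G-\id\|_{W^{1,3}(\Omega')}\le C\eps\eta_n$ and
\begin{equation}\label{eq:close}
\|m_n-\Psi(\eps f_n)\|_{L^\infty(\Omega')}+\|\nabla(m_n-\Psi(\eps f_n))\|_{L^2(\Omega')}\le C\eps.
\end{equation}
The functions $U_n$ are bounded in $W^{1,3}_{\rm loc}(\Omega\setminus\cP)$. If $E_d=0$, then along a subsequence
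\begin{equation}\label{eq:W}
\frac{f_n-f}{\eta_n}\to\phi,\qquad W_n:=\frac{U_n-U_f}{\eta_n}\to W\qquad\text{locally uniformly in }\Omega\setminus\cP,
\end{equation}
where $W\in\cU_{2d}$ has principal part $\phi$, the poles of $\phi$ lie in $\cP$, and $\db W=R_\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:L4}]
\textit{Step 1: Existence.} The constant map has $J=|\Omega|$. If $J(m)\le|\Omega|$ and $\kappa$ is small, then $\int|\nabla m|^2\intd x\le8\pi d+4\kappa^2|\Omega|<8\pi(d+1)$ by \eqref{eq:id}. Weak limits of such maps therefore lie in $\cA_{\le d}$. Moreover,
\[
\kappa^2(J(m)-|\Omega|)=\int_\Omega\left(|\partial_1m+m\times\partial_2m|^2-2\kappa\,m'\cdot\nabla m_3\right)\intd x
\]
is weakly lower semicontinuous, so a minimizer exists. It is a critical point of $\cE_\kappa$, and all critical points are smooth in $\Omega$; see \cite[Proposition 2.2]{MSS} and the comment following it.

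\textit{Step 2: The equation for $R$.} Where $u$ is finite, the Euler--Lagrange equation of the density $N^2(|\db u+\eps|^2-\eps^2)$ is $\partial(NR)=-2\eps Nu(|R|^2-N^2)$. Let $D_j=\partial_j-N(\bar u\partial_ju-u\partial_j\bar u)$. Using $\partial N=-N^2(\bar u\partial u+u\partial\bar u)$ and $N\partial\bar u=\eps(\bar R-N)$, we can rewrite the equation as $(D_1-iD_2)R=4\eps Nu(N-R)$. Thus
\begin{equation}\label{eq:EL}
|(D_1-iD_2)R|\le2\eps(1+|R|).
\end{equation}
Here $R$ is the component, in the unit frame of the stereographic chart, of a smooth section of $m^*T\Sphere^2$ over all of $\Omega$, since a constant vector field on $\C$ extends smoothly to $\hat\C$. The operator $D$ is the Levi-Civita connection, with $[D_1,D_2]=-i\omega$. So \eqref{eq:EL} is independent of the frame and extends by continuity to the closure of $\{u\ne\infty\}$ in $\Omega$. It is trivial elsewhere, as $R=0$ there.

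\textit{Step 3: The estimate.} Let $0\le\chi\in C_c^\infty(\Omega)$. Integration by parts gives
\[
\int|D(\chi R)|^2\intd x=\int|(D_1-iD_2)(\chi R)|^2\intd x-\int\omega\chi^2|R|^2\intd x,
\]
and $-\omega\le4\eps^2|R-N|^2$ by \eqref{eq:omega}. With Kato's inequality and \eqref{eq:EL} we obtain
\[
\|\nabla(\chi|R|)\|^2\le C_\chi(\|R\|^2+\eps^2)+8\eps^2\int\chi^2|R|^4\intd x.
\]
The embedding $W^{1,1}_0\subset L^2$, applied to $\chi|R|^2$, bounds the last integral by $C\|R\|^2(\|\nabla(\chi|R|)\|^2+\|R\nabla\chi\|^2)$ with $C$ universal. Since $\|R\|^2\le|\Omega|$, the gradient term can be absorbed for small $\eps$. The embedding $H^1_0\subset L^4$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
By Lemma \ref{lem:L4} and \eqref{eq:rep}, both $\db G=MG$ and $G-\id$ are $O(\eps\eta_n)$ in $L^3_{\rm loc}(\Omega)$. The interior estimate for $\db$ gives the first claim. In particular, $S^{-1}G-\id=O(\eps)$ in $W^{1,3}(\Omega')\subset C(\overline{\Omega'})$. Now $u_n=(S^{-1}G)\cdot(\eps f_n)$, the action of $SL_2(\C)$ on the sphere is smooth, and $\int|\nabla\Psi(\eps f_n)|^2\intd x\le8\pi d$. This yields \eqref{eq:close}.

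By \eqref{eq:exp}, $U_n+\Theta-f_n=O(\eta_n)$ in $W^{1,3}_{\rm loc}(\Omega\setminus\cP)$, which gives the bound on $U_n$. Let $E_d=0$. Then $U_f=f-\Theta$, and $(f_n-f)/\eta_n$ is bounded outside $B$ by Lemma \ref{lem:rep}. Hence it converges along a subsequence to a rational function $\phi$ of degree at most $2d$. By Lemma \ref{lem:lin}, $W_n\to W=\phi+\cC R_\infty$ locally in measure, and by the $W^{1,3}$ bound also locally uniformly in $\Omega\setminus\cP$. Since $W=0$ outside $\Omega$, the cone argument in the proof of Theorem \ref{thm:gamma} shows that the poles of $\phi$ lie in $\Omega$, and hence in $\cP$.
\end{proof}

\subsection{Splitting}

We now come to the central construction. It spreads out a cluster of poles of size $t_n$ and gains an amount of order $t_n^2$. No lower bound on $t_n$ is available, so all errors have to be $o(t_n^2)$. In the core this is ensured by the inequality $|\tilde R|\le|R|$. Outside the core we remove the first order errors by averaging over a circle of competitors.

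\begin{lemma}\label{lem:split}
Let $x_n\to x_0\in\cP$ and $0<t_n\to0$. Let $q_n$ be monic polynomials of degree $l\ge2$ such that, for a.e.\ $y$,
\[
t_n^{-l}q_n(x_n+t_ny)\to q(y),\qquad\eps f_n(x_n+t_ny)\to\frac{p(y)}{q(y)},
\]
where $p\ne0$ is a polynomial with $\deg p<l$. Let $D$ be a small disk centered at $x_0$. Then there are $\beta>0$ and, for large $n$, maps $\tilde m_n\in H^1(\Omega;\Sphere^2)$ equal to $m_n$ outside $D$ with
\[
J(\tilde m_n)\le J(m_n)-\beta t_n^2.
\]
The difference $\cN(\tilde m_n)-\cN(m_n)$ is at most the number of roots of $q_n$ that are not matched by poles of $f_n$, counted with multiplicity. If $\deg p=l-1$, then $\beta$ may be taken arbitrarily large.
\end{lemma}

A descent through the scales then excludes both bubbles of higher degree and bubbles sitting on top of each other.

\begin{lemma}\label{lem:sep}
Let $x_n$ be poles of $f_n$ converging to a point of $\cP$. Along a subsequence, $x_n$ is a simple pole. If $\gamma_n$ is its residue and $\rho_n=\eps|\gamma_n|$, then $\rho_n\to0$, the distance from $x_n$ to the other poles divided by $\rho_n$ tends to infinity, and
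\[
\eps f_n(x_n+\rho_ny)-\frac{\gamma_n}{|\gamma_n|\,y}\to0\quad\text{locally uniformly in }\C.
\]
\end{lemma}

Finally, we show that no degree is lost or carried to the boundary. If it were, we could use the spare degree either to insert a skyrmion, an idea used in \cite{BC,MSS}, or to split an existing one.

\begin{lemma}\label{lem:noloss}
We have $d_0=d$.
\end{lemma}

The proofs, here and in section \ref{sec:next}, use that $V$ is smooth on $\hat\C$ and that
\begin{equation}\label{eq:V}
2|u|^2-3|u|^4\le V(u)\le\min\{1,2|u|^2\}.
\end{equation}
As a result, the potential acts as a logarithmic interaction between the residues.

\begin{lemma}\label{lem:coul}
Let $a_1,\dots,a_k\in B_{r/2}(0)$ and $b_1,\dots,b_k\in\C$ with $\max|b_i|\le t\le r/2$. Then, with an error constant depending only on $k$,
\[
\int_{B_r(0)}V\Big(\sum_i\frac{b_i}{z-a_i}\Big)\intd x=4\pi\sum_{i,j}b_i\bar b_j\log\frac r{\max\{|a_i-a_j|,t\}}+O(t^2).
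\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coul}]
The disks $B_t(a_i)$ contribute $O(t^2)$. On their complement, \eqref{eq:V} allows us to replace $V$ by $2|\cdot|^2$ with error $O(t^2)$. Let $s=\max\{|a_i-a_j|,t\}$. The function $(z-a_i)^{-1}(\bar z-\bar a_j)^{-1}$ equals $|z-a_i|^{-2}+O(s|z-a_i|^{-3})$ for $|z-a_i|>2s$. By scaling, its modulus has integral $O(1)$ over the rest of the complement. Its integral over the complement is thus $2\pi\log(r/s)+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
\textit{Step 1: Competitors.} We take $\overline D\subset\Omega$ with $\overline D\cap\cP=\{x_0\}$, and $\chi\in C_c^\infty(D;[0,1])$ equal to $1$ on a smaller concentric disk $D'$. Fix $\sigma>0$, and for $|\lambda|=\sigma^l$ set
\[
\zeta=\frac{t_n^l\lambda\chi}{q_n},\qquad w_\lambda=\frac{\eps f_n}{1-\zeta},\qquad u_\lambda=G\cdot w_\lambda-\eps\Theta.
\]
In $D'$ the function $w_\lambda=\eps f_nq_n/(q_n-t_n^l\lambda)$ is meromorphic. On $\overline D\setminus D'$, the functions $f_n$ and $1/q_n$ are bounded together with their derivatives for large $n$. By Lemma \ref{lem:loc}, $\Psi(u_\lambda)$ is an $H^1$ map that equals $m_n$ outside $D$ and is uniformly close to $\Psi(w_\lambda)$ in $D$. Counting the poles of $w_\lambda$ gives the claim about the degree.

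\textit{Step 2: The averaged energy.} Let $\langle\cdot\rangle$ denote the mean over $|\lambda|=\sigma^l$. In $D'$ we have $|R_\lambda|\le|R_n|$. At each point of $D\setminus D'$, formula \eqref{eq:chain} shows that $R_\lambda$ is a smooth function of the small parameter $t_n^l\lambda$, with derivatives up to second order bounded by $C(1+|R_n|)$. Terms linear in $\lambda$ and $\bar\lambda$ have mean zero, so Taylor's formula and $l\ge2$ give
\[
\langle\|R_\lambda\|^2\rangle\le\|R_n\|^2+O(t_n^{2l})=\|R_n\|^2+o(t_n^2).
\]
Similarly, the second derivatives of $\zeta\mapsto V((S^{-1}G)\cdot\frac w{1-\zeta})$ are bounded for $|\zeta|\le\frac12$, uniformly in $w\in\hat\C$ and on $D$. For $z=x_n+t_ny$ with $|y|\ge L$ and $L$ large, we have $|\zeta|\le2(\sigma/|y|)^l$, and hence $|\langle V(u_\lambda)\rangle-V(u_n)|\le C(\sigma/|y|)^{2l}$. This is integrable at infinity. Dominated convergence in the variable $y$ yields
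\[
\limsup_{n\to\infty}\frac{\langle J(\Psi(u_\lambda))\rangle-J(m_n)}{t_n^2}\le I(\sigma):=\int_\C\left(\Big\langle V\Big(\frac p{q-\lambda}\Big)\Big\rangle-V\Big(\frac pq\Big)\right)\intd y.
\]
For each $n$ we choose $\lambda$ for which $J$ does not exceed its mean.

\textit{Step 3: The limit $\sigma\to\infty$.} Let $b$ be the coefficient of $y^{l-1}$ in $p$. The second derivatives of $\zeta\mapsto V(w/(1-\zeta))$ are $O(|w|^2)$, so the region $|y|>3\sigma$ contributes at most $C\sup_{|y|>3\sigma}|yp/q|^2=C|b|^2+o(1)$ to $I(\sigma)$. The roots of $q-\lambda$ lie within $O(1)$ of the $l$-th roots of $\lambda$, and the residues of $p/(q-\lambda)$ are $b/l+O(1/\sigma)$. If $b\ne0$, Lemma \ref{lem:coul} gives
\[
\int_{B_{3\sigma}}V\Big(\frac p{q-\lambda}\Big)\intd y=\frac{4\pi|b|^2}l\log\sigma+O(1),\quad\text{while}\quad\int_{B_{3\sigma}}V\Big(\frac pq\Big)\intd y=4\pi|b|^2\log\sigma+O(1).
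\]
So $I(\sigma)\to-\infty$. If $b=0$, the first integral is $O(\sigma^{-2}\log\sigma)$, and $\limsup I(\sigma)\le-\int_\C V(p/q)\intd y<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Let $w_n=\eps f_n$. Call a sequence $0<s_n\le1$ a trivial scale if $w_n(x_n+s_ny)\to0$ locally uniformly off a finite set. The scale $s_n=1$ is trivial.

Given a trivial scale, pass to a subsequence along which the rescaled poles converge in $\hat\C$. Let $q_n$ be the monic polynomial whose roots are the poles at distance $o(s_n)$ from $x_n$, with multiplicity, and let $l\ge1$ be its degree. Let $v_n$ be the sum of the principal parts of $w_n$ at these poles. Cauchy's formula on small circles $|y|=\text{const}$ shows that $v_n\to0$ uniformly on $\{|z-x_n|\ge rs_n\}$ for every $r>0$, and that $w_n-v_n\to0$ uniformly on $B_{r_0s_n}(x_n)$ for some $r_0>0$. Hence
\[
t_n:=\max\{|z-x_n|:|v_n(z)|\ge1\}=o(s_n).
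\]
The functions $v_n(x_n+t_ny)$ are bounded by $1$ for $|y|\ge1$. Along a subsequence they converge to $p/q$, where $q=\lim t_n^{-l}q_n(x_n+t_n\,\cdot)$ and $\deg p<l$. The functions $w_n(x_n+t_ny)$ have the same limit.

If $p\ne0$, then $l=1$, because otherwise Lemma \ref{lem:split} would lower $J$ without raising the degree. In this case $t_n=\rho_n$ and all the claims follow. If $p=0$, then $t_n$ is a trivial scale. Moreover, $q$ has a root on the unit circle, since $|v_n(x_n+t_ny)|$ has maximum $1$ there. We may then repeat the argument with $t_n$ in place of $s_n$ and with a strictly smaller $l$. This can happen only finitely many times.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noloss}]
Suppose that $d_0<d$. Then $\deg f<d$, so $E_d=0$ by Lemma \ref{lem:insert}. Hence $\eta_n\to0$, and \eqref{eq:W} applies.

\textit{Step 1: Replacing $m_n$ away from $\cP$.} Let $Y$ be zero or of the form in Lemma \ref{lem:insert}. Let $D$ be a union of small disks around the points of $\cP$, disjoint from the support of $Y$. Let $\chi\in C_c^\infty(D;[0,1])$ equal $1$ near $\cP$, and set
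\[
\hat U_n=\chi U_n+(1-\chi)(U_f+\eta_nW)+\eta_nY,\qquad\hat m_n=\Psi(\eps\hat U_n).
\]
This map satisfies the boundary condition. By \eqref{eq:close}, its degree is $d_0$ plus the number of poles of $Y$. It equals $m_n$ on $\{\chi=1\}$, and elsewhere in $\Omega$
\[
\db\hat U_n+1=\chi R_n/N_n+\eta_n\left((1-\chi)R_\infty+\db Y+(W_n-W)\db\chi\right).
\]
On $\{0<\chi<1\}$ we have $N_n\to1$ and $W_n\to W$ uniformly. By Lemma \ref{lem:L4}, the $L^2(D)$ norms of $R_n/\eta_n$ and $R_\infty$ are at most $C|D|^{1/4}$, with $C$ independent of $D$. Therefore
\begin{equation}\label{eq:hatR}
\limsup_{n\to\infty}\|\hat R_n\|/\eta_n\le\|R_\infty+\db Y\|+C|D|^{1/4}.
\end{equation}
As $\hat U_n-\eta_nY$ is bounded in $L^2(\{\chi<1\})$ and $\eta_n\ge\eps$, estimate \eqref{eq:V} gives
\begin{equation}\label{eq:hatV}
\int_\Omega V(\eps\hat U_n)\intd x\le\int_\Omega V(u_n)\intd x+C\eps^2+C\eps^2|\log\eps|\,\eta_n^2.
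\end{equation}
Along a subsequence, one of the following two cases occurs.

\textit{Step 2: The case $\eta_n/\eps\to\infty$.} Here $\|R_n\|/\eta_n\to1$, and the errors in \eqref{eq:hatV} are $o(\eta_n^2)$. Since $\|R_\infty\|\le1$, Lemma \ref{lem:insert} provides $Y$ with $\|R_\infty+\db Y\|<1$; if $R_\infty=0$ we take $Y=0$. For small $D$ and large $n$ we get $J(\hat m_n)<J(m_n)$ and $\cN(\hat m_n)\le d_0+1\le d$, a contradiction.

\textit{Step 3: The case $\eta_n\le C\eps$.} We take $Y=0$. Then $\cN(\hat m_n)=d_0$, and $J(\hat m_n)\le J(m_n)+C\eps^2$ by \eqref{eq:hatR} and \eqref{eq:hatV}. As $\cL_f(1)=|\Omega|$, the function $f$ has a pole $x_0\in\cP$. The poles of $f_n$ converging to $x_0$ are simple by Lemma \ref{lem:sep}, and their residues cannot all tend to zero. So one of them, $x_n$, has $\rho_n\ge\eps/C$, and $\eps f_n(x_n+\rho_ny)\to e^{i\vartheta}/y$. We apply Lemma \ref{lem:split} with $t_n=\rho_n$, $q_n=(z-x_n)^2$ and $p=e^{i\vartheta}y$, in a disk on which $\hat m_n=m_n$. This modification raises the degree of $\hat m_n$ by at most one, and lowers $J$ by an arbitrarily large multiple of $\eps^2$. This again contradicts minimality.
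\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By Lemma \ref{lem:noloss}, $d=d_0\le\deg f_n\le\cN(m_n)\le d$. As the sequence was arbitrary, all minimizers of $J$ over $\cA_{\le d}$ have degree $d$ for small $\kappa$. By \eqref{eq:id} they are then exactly the minimizers of $\cE_\kappa$ over $\cA_d$. Now \eqref{eq:rem} follows from $J(m_n)\to E_d$, and (i) from $d_0=d$. The form of $f_n$ and (iii) follow from Lemma \ref{lem:sep} and \eqref{eq:close}.

For (ii), let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $\cP$. By Lemma \ref{lem:loc}, the map $\Psi(\chi u_n)$, extended by $-e_3$ where $\chi=0$, has degree $d$ and Dirichlet energy $O(\eps^2)$ on $\{\chi<1\}$. Hence $\int_{\{\chi=1\}}|\nabla m_n|^2\intd x\ge8\pi d-C\eps^2$, and \eqref{eq:id} gives $\int_{\{\chi<1\}}|\nabla m_n|^2\intd x\le C\eps^2$. By (i), the same bound holds for $\Psi(\eps f_n)$. On $\{\chi=1\}$ we use \eqref{eq:close}.
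\end{proof}

\section{Analyzing the next order}\label{sec:next}

\subsection{General domains}

By \eqref{eq:id} we have $\Delta_d(\kappa_n)=\kappa_n^2(J(m_n)-E_d)$. It suffices to prove each asymptotic statement along a subsequence of an arbitrary sequence of minimizers. Since $V$ is smooth on $\hat\C$ and has a critical point at $0$,
\begin{equation}\label{eq:Vcomp}
|\Psi(u)-\Psi(\eps g)|\le C\eps\quad\Longrightarrow\quad|V(u)-V(\eps g)|\le C'\eps^2(1+|g|).
\end{equation}
All upper bounds below come from \eqref{eq:trial} with $U=U_{\tilde f}$, where $\tilde f$ has degree $d$. The first term there is $E(\tilde f)$, and the second is evaluated near the poles by \eqref{eq:Vcomp} and Lemma \ref{lem:coul}.

For the lower bounds, fix a pole of $f$, translate it to the origin, and let $D$ be a small disk around it. Let $g_n=\sum_{i=1}^k\gamma_i/(z-a_i)$ be the part of $f_n$ whose poles converge to $0$, and let $\mu=\max|\gamma_i|$. Note that $\mu\ge1/C$. An \emph{$r$-cluster} is a connected component of the graph that joins $a_i$ and $a_j$ when $|a_i-a_j|\le r$. Its \emph{charge} is the sum of its residues. Let $\Sigma(r)$ be the sum of the squared moduli of the charges of all $r$-clusters.

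\begin{lemma}\label{lem:cluster}
There are $L_n\to\infty$ with $L_n\eps\mu\le1$ such that
\begin{gather}
\int_DV(u_n)\intd x\ge4\pi\eps^2\int_{\eps\mu}^1\Sigma(r)\frac{\intd r}r-C\eps^2\mu^2,\label{eq:cl1}\\
\Sigma(r)\ge\mu^2\quad\text{for }r\le L_n\eps\mu.\label{eq:cl2}
\end{gather}
If $E_d=0$ and the principal part $g_0$ of $f$ at $0$ has order $\nu$, then
\begin{equation}\label{eq:cl3}
|g_n(z)-g_0(z)|\le\frac{C\eta_n}{|z|^\nu\prod_i|z-a_i|}\quad\text{for }|z|\le2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
Since $f_n-g_n$ is bounded in $D$, estimates \eqref{eq:close} and \eqref{eq:Vcomp} allow us to replace $u_n$ by $\eps g_n$ with error $O(\eps^2\mu)$. Let $r_{ij}$ be the least $r\ge0$ for which $a_i$ and $a_j$ lie in the same $r$-cluster. Then $|a_i-a_j|/k\le r_{ij}\le|a_i-a_j|$ and
\[
\int_{\eps\mu}^1\Sigma(r)\frac{\intd r}r=\sum_{i,j}\gamma_i\bar\gamma_j\log\frac1{\max\{r_{ij},\eps\mu\}}.
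\]
So \eqref{eq:cl1} follows from Lemma \ref{lem:coul} with $t=\eps\mu$. Estimate \eqref{eq:cl2} is Lemma \ref{lem:sep} for the pole with the largest residue. By \eqref{eq:W} and Cauchy's formula, $g_n-g_0=O(\eta_n)$ on $\{|z|=2\}$. The maximum principle for the polynomial $z^\nu(g_n-g_0)\prod_i(z-a_i)$ gives \eqref{eq:cl3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:next}]
The case $E_d=0$ is contained in Theorem \ref{thm:quad}(i), proved below. Let $E_d>0$. By Lemma \ref{lem:insert}, every optimal function has $d$ simple poles, so all $d_j=1$. Using optimal functions as $\tilde f$ gives $J(m_n)\le E_d+(4\pi\Lambda_d+o(1))\eps^2|\log\eps|$. Conversely, if $c_j$ are the residues of the limit $f$, then \eqref{eq:cl1} gives $\int V(u_n)\intd x\ge(4\pi\sum|c_j|^2+o(1))\eps^2|\log\eps|$. It remains to prove
\begin{equation}\label{eq:Rlow}
\|R_n\|^2\ge E_d-C\eps^2.
\end{equation}

Write $f_n=p_n/q_n$ with $q_n$ monic of degree $d$, and let $(P,Q)^T=S^{-1}G(\eps p_n,q_n)^T$, so that $u_n=P/Q$. Then $P$ vanishes outside $\Omega$, so $P\in W_0^{1,12/7}(\Omega)$, and $\|P\|_{L^{12}}\le C\eps$ by \eqref{eq:rep}. From \eqref{eq:M} and $\db G=MG$ we find
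\[
\db P=\eps(R_n-1_\Omega)Q,\qquad|\db Q|=\eps|R_n||P|.
\]
The entire function $\tilde q=Q-\cC\db Q$ is a monic polynomial of degree $d$, with $\|Q-\tilde q\|_{L^{12}}\le C\eps^2$ and $\tilde q-q_n\to0$. Its roots $b_j$ thus converge to the $d$ distinct poles of $f$.

Let $g$ be the orthogonal projection of $1$ onto the functions in $A^2$ that vanish at all $b_j$. Then $1-g$ is a linear combination of the $K_{b_j}$. Hence $\int g\intd x=\|g\|^2$ is the squared error of a formula with nodes $b_j$, and $\|g\|^2\ge E_d$. The coefficients of the combination are bounded, as the Gram matrices converge to an invertible one. By \eqref{eq:dual}, $K_b$ is the conjugate of $-\pi^{-1}\db U_{1/(z-b)}$. On a planar Lipschitz domain, the Laplacian is an isomorphism from $W_0^{1,3}$ to $W^{-1,3}$ \cite[Theorem 0.5]{JK}. Therefore the $K_{b_j}$, and with them $g$ and the holomorphic function $g/\tilde q$, are bounded in $L^3(\Omega)$. It follows that $\int(g/\tilde q)\db P\intd x=0$, and
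\[
\Big|\int_\Omega(R_n-1)g\intd x\Big|\le\|R_n-1\|\,\|Q-\tilde q\|_{L^{12}}\|g/\tilde q\|_{L^{12/5}(\Omega)}\le C\eps^2.
\]
Thus $\|R_n\|^2\ge2\Re\int R_ng\intd x-\|g\|^2\ge\|g\|^2-C\eps^2$, which proves \eqref{eq:Rlow}.
\end{proof}

\subsection{Quadrature domains}

Let $E_d=0$, and let $g^j$ be the principal part of $f$ at $z_j$. For integers $d_j\ge\nu_j$ with sum $d$ and small $\delta\in\C\setminus\{0\}$, we use the trial functions
\begin{equation}\label{eq:poly}
\tilde f=\sum_jg^j(z)\,\frac{(z-z_j)^{d_j}}{(z-z_j)^{d_j}-\delta}.
\end{equation}
They have $d$ simple poles, lying on regular polygons of radii $s_j=|\delta|^{1/d_j}$. The residues are $O(s_j^{1-\nu_j})$, and they equal $c_j/d_j$ if $\nu_j=1$. Since $\tilde f-f=O(|\delta|)$ on fixed circles around the $z_j$, we have $E(\tilde f)\le C|\delta|^2$.

\begin{proof}[Proof of Theorem \ref{thm:quad}(i)]
\textit{Step 1: Upper bound.} Take $\delta=\eps$. By Lemma \ref{lem:coul}, the $j$-th polygon contributes $4\pi\eps^2|c_j|^2(\frac1{d_j}|\log\eps|+(1-\frac1{d_j})|\log s_j|)+O(\eps^2)$ to the potential. Hence
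\begin{equation}\label{eq:up}
J(m_n)\le4\pi\Lambda_d\eps^2|\log\eps|+C\eps^2,\qquad\text{and so}\qquad\eps\le\eta_n\le C\eps|\log\eps|^{1/2}.
\end{equation}

\textit{Step 2: Lower bound at one node.} We use the notation of Lemma \ref{lem:cluster}, with $g_0=c/z$, and set $s=\eta_n^{1/k}$. Integrating $z^l(g_n-g_0)$ over the unit circle and using \eqref{eq:cl3} gives
\begin{equation}\label{eq:mom}
\sum_i\gamma_i=c+O(\eta_n),\qquad\sum_i\gamma_ia_i^l=O(\eta_n)\quad(1\le l\le k).
\end{equation}
By Cauchy--Schwarz, therefore,
\begin{equation}\label{eq:CS}
\Sigma(r)\ge\frac{|c|^2}{\text{number of $r$-clusters}}-C\eta_n.
\end{equation}
Let $s\le r\le1$, and consider an $r$-cluster that does not meet $B_{r/2}(0)$. The boundary of the union of the disks of radius $r/4$ around its points has distance at least $r/4$ from $0$ and from all $a_i$. Integrating $g_n-g_0$ over it, we see from \eqref{eq:cl3} that
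\begin{equation}\label{eq:far}
\text{every $r$-cluster not meeting $B_{r/2}(0)$ has charge }O((s/r)^k).
\end{equation}
At most one $r$-cluster meets $B_{r/2}(0)$, so $\Sigma(r)\ge|c|^2-C(s/r)^k$ for $s\le r\le1$.

Let $\Sigma_0(r)=|c|^2/k$ for $r<s$ and $\Sigma_0(r)=|c|^2$ for $r\ge s$. We have shown that $\int_{\eps\mu}^1(\Sigma_0-\Sigma)_+\frac{\intd r}r\le C$. Set $X=\int_{\eps\mu}^1(\Sigma-\Sigma_0)_+\frac{\intd r}r$. By \eqref{eq:cl2},
\begin{equation}\label{eq:X}
\mu^2\le|c|^2+X/\log L_n.
\end{equation}
Also
\[
\int_\eps^1\Sigma_0\frac{\intd r}r=|c|^2\left(\frac{2k-1}{k^2}|\log\eps|-\frac{k-1}{k^2}\log\frac{\eta_n}\eps\right),
\]
and changing the lower limit to $\eps\mu$ costs at most $C\mu^2$. Using \eqref{eq:X} to absorb the terms $C\mu^2$, we deduce from \eqref{eq:cl1} that
\begin{equation}\label{eq:low}
\frac1{4\pi\eps^2}\int_DV(u_n)\intd x\ge|c|^2\frac{2k-1}{k^2}|\log\eps|-C\log\frac{\eta_n}\eps+\frac X2-C.
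\end{equation}

\textit{Step 3: Comparison.} Let $k_j\ge1$ and $X_j$ be the values of $k$ and $X$ at $z_j$. We sum \eqref{eq:low} over the nodes, use $\|R_n\|^2\ge\frac12\eta_n^2-\eps^2$, and compare with \eqref{eq:up}:
\[
\Big(\sum_j|c_j|^2\frac{2k_j-1}{k_j^2}-\Lambda_d\Big)|\log\eps|+\Big(\frac{\eta_n^2}{8\pi\eps^2}-C\log\frac{\eta_n}\eps\Big)+\frac12\sum_jX_j\le C.
\]
We have $\sum k_j\le d$, and $(2k-1)/k^2$ is strictly decreasing for $k\ge1$. So the first bracket is non-negative, and the second is bounded below. It follows that $\sum k_j=d$, that $(k_j)$ attains $\Lambda_d$, and that $\eta_n\le C\eps$ and $X_j\le C$. In particular, \eqref{eq:low} matches \eqref{eq:up} up to $O(\eps^2)$, which proves the expansion. By \eqref{eq:X}, all residues are bounded.

\textit{Step 4: The polygons.} We return to one node. Let $k\ge2$ and $s'=\min_{i\ne j}|a_i-a_j|$. For $s'<r<s$ there are at most $k-1$ clusters, so $\Sigma-\Sigma_0\ge1/C$ by \eqref{eq:CS}. As $X\le C$ and $s/\eps\to\infty$, this forces $s'\ge s/C$. Thus $\Sigma(r)=\sum|\gamma_i|^2$ for $\eps\mu<r<s/C$, and $X\le C$ implies $\limsup\sum|\gamma_i|^2\le|c|^2/k$. Together with \eqref{eq:mom}, this gives $\gamma_i\to c/k$ for all $i$. The same conclusion is immediate for $k=1$.

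Suppose that $|a_i|/s\to\infty$ for some $i$, and take $r=|a_i|/(2k)$. The $r$-cluster of $a_i$ does not meet $B_{r/2}(0)$, and its charge tends to a positive multiple of $c$. This contradicts \eqref{eq:far}. Hence $\eps^{-1/k}a_i\to\alpha_i$ along a subsequence, and the $\alpha_i$ are distinct. By \eqref{eq:mom}, $\sum_i\alpha_i^l=0$ for $1\le l<k$. Newton's identities give $\prod_i(y-\alpha_i)=y^k-\xi$, and $\xi\ne0$ if $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}(ii)]
In view of (i) we may assume that some $\nu_j\ge2$, so that $\theta<1$. Define $\delta>0$ by $\delta^2=(\eps^2|\log\eps|)^\theta$. If $(d_j)$ attains $\theta$, then $\eps^2|\log\eps|s_j^{2-2\nu_j}\le\delta^2$ for all $j$. So \eqref{eq:poly} and Lemma \ref{lem:coul} give $J(m_n)\le C\delta^2$, and in particular $\eta_n\le C\delta$.

At least $\nu_j$ poles of $f_n$ converge to each $z_j$. By the definition of $\theta$, there is a node at which, in the notation of Lemma \ref{lem:cluster}, $k/(k+\nu-1)\le\theta$. Then $k\ge\nu\ge2$, and $s:=\delta^{1/k}$ satisfies $\delta^2\le\eps^2|\log\eps|s^{2-2\nu}$. By \eqref{eq:cl1} and \eqref{eq:cl2}, for large $n$,
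\begin{equation}\label{eq:mult}
C\delta^2\ge J(m_n)\ge2\pi\eps^2\int_{\eps\mu}^1\Sigma(r)\frac{\intd r}r\ge\eps^2\mu^2.
\end{equation}
Hence $\eps\mu\le Cs^2$ and $\mu\le Cs^{1-\nu}|\log\eps|^{1/2}$.

Choose $r_0\in(Ls,2Ls)$ such that the circle $\{|z|=r_0\}$ has distance at least $Ls/(2k+2)$ from all $a_i$. By \eqref{eq:cl3}, the integral of $z^{\nu-1}(g_n-g_0)$ over it is $O(L^{-k})$. Since $z^{\nu-1}g_0$ has a non-zero residue, a large fixed $L$ gives
\[
\Big|\sum_{|a_i|<r_0}\gamma_ia_i^{\nu-1}\Big|\ge\frac1C.
\]
For $r<s/|\log\eps|$, no $r$-cluster is separated by the circle. Moving all points of each $r$-cluster to one of them changes the sum by $O(\mu rs^{\nu-2})=o(1)$. Therefore $\Sigma(r)\ge s^{2-2\nu}/C$ for these $r$. Integrating over $Cs^2<r<s/|\log\eps|$ in \eqref{eq:mult} yields $J(m_n)\ge\eps^2|\log\eps|s^{2-2\nu}/C\ge\delta^2/C$.
\end{proof}

\subsection{Disks}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
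By the mean value property, $E_d=0$, $f=1/z$ and $U_f=1/z-\bar z$ in $\Omega$. By Theorem \ref{thm:quad}(i) and its proof, $\eta_n\le C\eps$ and $f_n=\sum_{i=1}^d\gamma_i/(z-a_i)$, where $\gamma_i\to1/d$, $\sum\gamma_i=1+O(\eps)$, and the points $\eps^{-1/d}a_i$ converge to the roots $\alpha_i$ of $y^d-\xi$. We bound $J(m_n)$ from below in terms of $\xi$, and check that each bound is asymptotically an equality for the trial map $\Psi(\eps U_{\tilde f})$ with $\tilde f=z^{d-1}/(z^d-\eps\xi)$.

\textit{Step 1: The square.} We have $\eps^{-1}\cL_{f_n-f}(z^d)\to\pi\xi$ and $\|z^d\|^2=\pi/(d+1)$. Applying \eqref{eq:dual} to the limit $W$ in \eqref{eq:W}, with $g=z^d$, we obtain
\[
\liminf\eps^{-2}\|R_n\|^2\ge\pi(d+1)|\xi|^2.
\]
For the trial function, expansion in monomials gives $E(\tilde f)=\pi\sum_{l\ge1}(ld+1)|\eps\xi|^{2l}$, which matches this bound.

\textit{Step 2: The tail.} By \eqref{eq:Vcomp}, replacing $u_n$ by $\eps f_n$ in a small disk $B_r(0)$ changes the potential by $O(r\eps^2)$. Outside this disk we use $U_n\to U_f$ and Fatou's lemma. Since $2\int_\Omega(|U_f|^2-|z|^{-2})\intd x=-3\pi$, letting $r\to0$ gives
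\[
\int_\Omega V(u_n)\intd x\ge\int_\Omega V(\eps f_n)\intd x-3\pi\eps^2+o(\eps^2).
\]
For the trial map the convergence outside $B_r(0)$ is uniform, and equality holds.

\textit{Step 3: The cores.} A direct integration and the Cauchy--Pompeiu formula for $\log|z-b|^2$ give, respectively,
\begin{align*}
\int_{B_t(0)}V(\rho/z)\intd x&=4\pi\rho^2\left(\log\frac t\rho-\frac14+o(1)\right)\quad\text{as }t/\rho\to\infty,\\
\int_\Omega\frac{\intd x}{(z-a)(\bar z-\bar b)}&=\pi\log\frac{1-a\bar b}{|a-b|^2}\quad\text{for distinct }a,b\in\Omega.
\end{align*}
Take $t=\eps^{3/4}$. In $B_t(a_i)$ the other poles contribute $O(\eps^{-1/2})$ to $f_n$. Since $|\nabla V(u)|\le4|u|$, they change the potential there by $O(\eps^{3/2}t)=o(\eps^2)$. Outside these disks, \eqref{eq:V} allows us to replace $V$ by $2|\cdot|^2$ with error $O(\eps^4/t^2)=o(\eps^2)$. Therefore
\[
\frac1{4\pi\eps^2}\int_\Omega V(\eps f_n)\intd x=\sum_i|\gamma_i|^2\Big(\log\frac1{\eps|\gamma_i|}-\frac14\Big)-\sum_{i\ne j}\gamma_i\bar\gamma_j\log|a_i-a_j|+o(1).
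\]
As $\sum_{i\ne j}\log|\alpha_i-\alpha_j|=d\log d+(d-1)\log|\xi|$, the right-hand side equals
\[
\Big(\frac{d-1}d\sum_i|\gamma_i|^2+\frac1d\Big|\sum_i\gamma_i\Big|^2\Big)|\log\eps|-\frac1{4d}-\frac{d-1}{d^2}\log|\xi|+o(1),
\]
where the term with $\log|\xi|$ is absent for $d=1$. The bracket is at least $(2d-1)/d^2-C\eps$, and it equals $(2d-1)/d^2$ for $\tilde f$.

\textit{Step 4: Conclusion.} Altogether,
\[
\frac{J(m_n)}{\pi\eps^2}\ge\frac{4(2d-1)}{d^2}|\log\eps|+(d+1)|\xi|^2-\frac{2(d-1)}{d^2}\log|\xi|^2-\frac1d-3+o(1).
\]
The trial maps attain this value for every $\xi$, with $\xi\ne0$ if $d\ge2$. Hence $|\xi|^2$ is the unique minimizer of the right-hand side, namely $|\xi|^2=\frac{2(d-1)}{d^2(d+1)}$. Substituting this value and $\eps=\kappa/4$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} D. Aharonov and H. S. Shapiro, Domains on which analytic functions satisfy quadrature identities, \emph{J. Analyse Math.} 30 (1976), 39--73.

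\bibitem{BRS} B. Barton-Singer, C. Ross and B. J. Schroers, Magnetic skyrmions at critical coupling, \emph{Comm. Math. Phys.} 375 (2020), 2259--2280.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\mathbb R^2$ to $\Sphere^2$, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 219--299.

\bibitem{BY} A. N. Bogdanov and D. A. Yablonskii, Thermodynamically stable ``vortices'' in magnetically ordered crystals, \emph{Sov. Phys. JETP} 68 (1989), 101--103.

\bibitem{BC} H. Brezis and J.-M. Coron, Large solutions for harmonic maps in two dimensions, \emph{Comm. Math. Phys.} 92 (1983), 203--215.

\bibitem{BCK} L. Briani, M. Cicalese and L. Kreutz, Energy concentration in a two-dimensional magnetic skyrmion model: variational analysis of lattice and continuum theories, \emph{Comm. Math. Phys.} 407 (2026), 28.

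\bibitem{DSW} B. Deng, L. Sun and J. Wei, Quantitative stability of harmonic maps from $\mathbb R^2$ to $\Sphere^2$ with a higher degree, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{DMSS} G. Di Fratta, C. B. Muratov, T. M. Simon and V. V. Slastikov, Uniqueness and radial symmetry of magnetic skyrmions, arXiv:2611.02141.

\bibitem{DM} L. D\"oring and C. Melcher, Compactness results for static and dynamic chiral skyrmions near the conformal limit, \emph{Calc. Var. Partial Differential Equations} 56 (2017), 60.

\bibitem{Duan} X. Duan, Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy, arXiv:2610.39651.

\bibitem{FRC} A. Fert, N. Reyren and V. Cros, Magnetic skyrmions: advances in physics and potential applications, \emph{Nat. Rev. Mater.} 2 (2017), 17031.

\bibitem{Hel} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

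\bibitem{IMRS} S. Ibrahim, T. Miura, C. Rom\'an and I. Shimizu, Phase transition thresholds and chiral magnetic fields of general degree, arXiv:2512.24598.

\bibitem{JK} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \emph{J. Funct. Anal.} 130 (1995), 161--219.

\bibitem{Mel} C. Melcher, Chiral skyrmions in the plane, \emph{Proc. R. Soc. A} 470 (2014), 20140394.

\bibitem{MMSS} A. Monteil, C. B. Muratov, T. M. Simon and V. V. Slastikov, Magnetic skyrmions under confinement, \emph{Comm. Math. Phys.} 404 (2023); arXiv:2208.00058.

\bibitem{MSS} C. B. Muratov, T. M. Simon and V. V. Slastikov, Existence of higher degree minimizers in the magnetic skyrmion problem, \emph{Arch. Ration. Mech. Anal.} (2025); arXiv:2409.07205.

\bibitem{QQD} W. Qu, T. Qian and G.-T. Deng, A sufficient condition for $n$-best kernel approximation in reproducing kernel Hilbert spaces, arXiv:2006.03290.

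\bibitem{Rup} M. Rupflin, Sharp quantitative rigidity results for maps from $S^2$ to $S^2$ of general degree, arXiv:2305.17045.

\bibitem{SU} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem{Sch} B. J. Schroers, Gauged sigma models and magnetic skyrmions, \emph{SciPost Phys.} 7 (2019), 030.

\bibitem{Sha} B. Sharp, Critical $\bar\partial$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions, arXiv:1301.2549.

\end{thebibliography}

\end{document}
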